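\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title[Base point freeness for rank one foliations]{A direct proof of base point freeness for rank one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the base point free theorem of Cascini and Spicer for log canonical foliated pairs of rank one. The proof does not use the minimal model program. It works in every dimension and needs no klt assumption.
\end{abstract}

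\maketitle

\tableofcontents

\section{Introduction}

The base point free theorem is one of the starting points of the classical Minimal Model Program (MMP). For foliations of rank one the order has so far been reversed: one first constructs contractions and flips, and then deduces base point freeness from them.

\medskip

We show that this detour can be avoided. For a $\Q$-factorial klt threefold, the following is \cite[Theorem 1.1]{CS25}:

\begin{theorem}[= Theorem \ref{t_bpf}]\label{t_main}
Let $\F$ be a rank one foliation on a normal projective variety $X$, with $K_\F$ $\Q$-Cartier. Let $A$ and $B$ be effective $\Q$-divisors, with $A$ ample, and assume that $(\F,\Delta\coloneqq A+B)$ is log canonical.

If $K_\F+\Delta$ is nef, then it is semi-ample.
\end{theorem}

As in \cite{CS25}, the divisor $A$ is part of the boundary. Its effectivity is used there, as it is here, to exclude curves of singular points. See \cite[Theorem 1.3]{Li25} for a version on threefolds in which only $(\F,B)$ is log canonical. We do not treat that version, nor the abundance theorem \cite[Theorem 1.2]{CS25}.

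The only earlier proofs we know are the one in \cite{CS25} and its extension in \cite{Li25}. When $H\coloneqq K_\F+\Delta$ is big, the former uses bend and break, adjunction and the cone theorem \cite{CS23}, the existence of foliated contractions and flips on threefolds \cite{CS20}, and Artin's contraction theorem. When $H$ is not big, it uses the modifications of \cite{ACSS} and the semi-ampleness of the moduli part \cite{PS09}. We need none of these results. Besides classical facts, our only input is Birkar's criterion for the semi-ampleness of an arbitrary nef divisor (Theorem \ref{t_birkar}). The proof has three parts.
\begin{enumerate}
\item A Wronskian shows that the null locus of $H$ is swept out by $H$-trivial invariant curves (Proposition \ref{p_null}).
\item If $H$ is not big, then a multiple of $H$ is generated, on a finite cover, by explicit products of logarithmic forms (Proposition \ref{p_notbig}).
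\item If $H$ is big, then each of these curves meets a singular point, near which $\F$ comes from a circle action. We cut the nearby leaves along the circles and close them up to spheres. This trivialises a multiple of $H$ near the null locus (Proposition \ref{p_trivial}).
\end{enumerate}

\subsection{Acknowledgements}
Several ideas below come from earlier work. The Wronskians are Pereira's extactic divisors \cite{Per01}, and proving that a leaf is algebraic by counting sections is the method of \cite{BM16}. Proposition \ref{p_null} is a pointwise form of the main step of the cone theorem (cf. \cite{CS23,Li26}). Lemmas \ref{l_lc} and \ref{l_curve} are essentially known (cf. \cite{MP13}, \cite{BM16} and \cite[Propositions 2.13 and 3.3]{CS20}). The forms in Proposition \ref{p_notbig} are the classical invariants of points on a line, and they take the place of $\overline M_{0,n}$ in \cite{PS09}.

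That a negative invariant curve forces a linear singularity with integral weights is due to McQuillan \cite{McQ04} on smooth stacks, and linearisation from finite holonomy goes back to \cite{MM80}. The control of the periods in Lemma \ref{l_circle} follows the idea of virtual periods \cite{MY82}. The surgery in Proposition \ref{p_trivial} is a leafwise form of Lerman's cut \cite{Ler95}, followed by a Birkhoff factorisation.

\section{Preliminary Results}

\subsection{Notations}\label{s_notation}
All varieties are complex, and our conventions on foliations are those of \cite[Section 2]{CS20}. Throughout, $X$, $\F$ and $\Delta=A+B$ are as in Theorem \ref{t_main}, and $H\coloneqq K_\F+\Delta$ is nef. We assume that $\dim X\ge 2$, as the theorem is clear for curves. We fix $m>0$ such that $mK_\F$ and $m\Delta$ are Cartier, and we set $L\coloneqq\OO_X(mH)$.

The {\bf null locus} $N$ is the union of the subvarieties $W\subset X$ of positive dimension such that $H|_W$ is not big. The following holds for any nef line bundle on a projective variety.

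\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{Bir17}}]\label{t_birkar}
The null locus $N$ equals the augmented base locus of $L$. In particular, it is closed, and $N\neq X$ if and only if $L$ is big. Moreover, there is a closed subscheme $N'$ with support $N$ such that $L$ is semi-ample if and only if $L|_{N'}$ is.
\end{theorem}

We also use Seidenberg's theorem \cite{Sei66}: a derivation of a finitely generated $\C$-domain extends to its normalisation.

\medskip

The {\bf chart} at $x\in X$ is the local index one cover $\rho\colon V\to X$ of $K_\F$. It is quasi-\'etale with cyclic group $G$. It has a single point over $x$, which we also call $x$ and whose ideal we call $\m$. On $V$ the foliation is generated by a vector field $\partial$, on which $G$ acts by a faithful character. Let $Z\subset X$ be the closed set of {\bf singular points}, i.e. those at which $\partial\m\subset\m$.

If $x\notin Z$, then some eigenfunction $f\in\m$ of $G$ has $\partial f(x)\ne0$. Flowing out $T\coloneqq\{f=0\}$ identifies the analytic germ of $V$ with a {\bf flow box} $T\times\mathbb D$, where $\mathbb D$ is a disc with coordinate $z$ and $\partial=\partial/\partial z$ (cf. \cite[Lemma I.2.1]{BM16}). The group $G$ acts diagonally. It acts faithfully on $\mathbb D$, and also on $T$ because $\rho$ is quasi-\'etale. Thus $X\setminus Z$ is a disjoint union of {\bf leaves}, which are orbifold Riemann surfaces. If $D\ge0$ is a $\Q$-Cartier $\Q$-divisor and $f$ is a local equation of $kD$, we set
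\[
i_x(D)\coloneqq\tfrac1k\ord_{z=0}\big(f|_{\{x\}\times\mathbb D}\big)\in\Q\cup\{\infty\}.
\]

We use {\bf Reeb stability} in the following form. Let $\Lambda$ be a connected open subset of a leaf, with finite orbifold fundamental group $\pi$. The local groups act faithfully on the transversals, so they inject into $\pi$, and the universal cover $\widetilde\Lambda$ is a Riemann surface. There is no holonomy along $\widetilde\Lambda$. Hence the flow boxes glue to a germ of a complex space $\widetilde U\supset\widetilde\Lambda$, with a submersion $\widetilde U\to T$ whose central fibre is $\widetilde\Lambda$. The group $\pi$ acts on $\widetilde U$, and the inclusion of $\Lambda$ extends to a local isomorphism $\widetilde U/\pi\to X$ which sends fibres into leaves.

\subsection{Log canonical singularities}
A product $\omega$ of $m$ rational $1$-forms restricts to a rational section of $\OO_X(mK_\F)\subset L$. Given a valuation $v$, we write $v_L(\omega)$ for its order as a section of $L$. Let $E$ be a prime divisor on a birational model $Y$ of $X$. At the generic point of $E$, the forms $d\log f$ with $f\in\C(X)^*$ generate $\OO_Y(K_{\F_Y}+\epsilon(E)E)$. Therefore the inequalities $a(E,\F,\Delta)\ge-\epsilon(E)$ say that
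\begin{equation}\label{e_lc}
\min_{f\in\C(X)^*}v_L\big((d\log f)^m\big)\le0\quad\text{for every divisorial valuation }v.
\end{equation}

\begin{lemma}\label{l_lc}
The following hold:
\begin{enumerate}
\item $Z$ is disjoint from $\Supp\Delta$. In particular, $Z$ is finite.
\item If $x\in Z$, then $\partial$ is not nilpotent on $\m/\m^2$.
\item If $x\notin Z$, then $i_x(\Delta)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be an equation of $m\Delta$ at $x$. Give positive integral weights to analytic generators $x_1,\dots,x_q$ of $\m$, and let $I_j\subset\OO_V$ be generated by the monomials of weight at least $j$. These ideals have finite colength, so they are algebraic. We claim that
\[
\text{if $\partial I_j\subset I_{j+a}$ for all $j\in\mathbb Z$ and $h\in I_b$, then $ma+b\le0$.}
\]
Indeed, $t^{-a}\partial$ is a derivation of the Rees algebra $\bigoplus_{j\in\mathbb Z}I_jt^{-j}$, and hence of its normalisation. Let $v$ be the valuation of a component of $\{t=0\}$ in the normalisation. The derivation kills $t$, so it is logarithmic along this component. For all $f\in\C(X)^*$ we get
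\[
v_L\big((d\log f)^m\big)=m\,v(\partial f/f)+v(h)\ge(ma+b)\,v(t).
\]
As $v|_{\C(X)}$ is a multiple of a divisorial valuation centred at $x$, the claim follows from \eqref{e_lc}.

If $x\in Z$, take all the weights equal to one and $a=0$. This gives $h\notin\m$. Since $A\le\Delta$ is effective and ample, (1) follows. If (2) fails, choose the $x_i$ with $\partial x_i\in(x_{i+1},\dots,x_q)+\m^2$ and give $x_i$ the weight $q+i$. We may then take $(a,b)=(1,0)$, a contradiction. If (3) fails, give weight one to $z$ and weight $m+1$ to the coordinates of $T$. We may then take $(a,b)=(-1,m+1)$, again a contradiction.
\end{proof}

\subsection{The null locus}
A {\bf null curve} is a curve $C\subset X$ such that $C\setminus Z$ is a leaf and $H\cdot C=0$. Null curves are contained in $N$. We say that a $\Q$-Cartier divisor is effective on a subvariety $W$ if some positive multiple of it has a non-zero section on $W$.

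\begin{lemma}\label{l_derivative}
Let $W\subset X$ be a subvariety, let $x\in W\setminus Z$ and let $D\ge0$ be a $\Q$-Cartier $\Q$-divisor with $i_x(D)<\infty$.

Then $D+\beta K_\F$ is effective on $W$ for some rational $\beta\in[0,i_x(D)]$.
\end{lemma}

\begin{proof}
We may assume that $D$ is Cartier, with local equations $f$. Let $j$ be the least integer such that, in some chart, $\partial^jf$ does not vanish identically on $\rho^{-1}(W)$. Then $j\le i_x(D)$. If we multiply $f$ and $\partial$ by units $u$ and $u'$, then $\partial^jf|_{\rho^{-1}(W)}$ is multiplied by $u(u')^j$. Hence the $G$-invariant functions $(\partial^jf)^m$ define a non-zero section of $m(D+jK_\F)$ on $W$.
\end{proof}

\begin{proposition}\label{p_null}
Every point $x\in N\setminus Z$ lies on a null curve.
\end{proposition}

\begin{proof}
Let $Y$ be the Zariski closure of the leaf through $x$, and suppose that $Y$ is not a null curve. Then either $\dim Y\ge2$, or $Y$ is a curve with $H\cdot Y>0$. Let $\varepsilon>0$ be small and rational, and let $M\coloneqq H+\varepsilon A$, which is ample. In both cases, for $k$ large and divisible and $l\coloneqq4\varepsilon k$, there are $s_0,\dots,s_l\in H^0(X,kM)$ which are linearly independent on $Y$.

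The Wronskian $\det(\partial^is_j)_{0\le i,j\le l}$ is a section of $(l+1)kM+\binom{l+1}2K_\F$. It does not vanish identically on the leaf through $x$, since the $s_j$ are linearly independent there. Dividing its divisor by $(l+1)k$, we obtain
\[
0\le D\sim_\Q M+2\varepsilon K_\F\quad\text{with}\quad i_x(D)<\infty.
\]

Let $W$ be any subvariety of positive dimension through $x$. By Lemma \ref{l_derivative}, $M+tK_\F$ is effective on $W$ for some $t\ge2\varepsilon$. As $M$ is ample, the same holds for every rational $t\in[0,2\varepsilon]$. By Lemmas \ref{l_lc}(3) and \ref{l_derivative}, $B+\beta K_\F$ is effective on $W$ for some $\beta\in[0,1]$. Therefore so is
\[
\big(M+2\varepsilon(1-\beta)K_\F\big)+2\varepsilon(B+\beta K_\F)=(1+2\varepsilon)H-\varepsilon A.
\]
Thus $H|_W$ is big for every such $W$, which contradicts $x\in N$.
\end{proof}

Let $C$ be a null curve with normalisation $\widetilde C$, and let $p\in\widetilde C$. Lift the branch of $C$ at $p$ to the chart, and let $\zeta$ be a coordinate on the normalisation of the lift. Let $r_p$ be the degree of the lift over $\widetilde C$, and let $n_p\coloneqq\ord_\zeta(\partial\zeta)\ge0$. If $p$ is not over $Z$, then $n_p=0$ and $r_p$ is the orbifold order of the leaf at $p$. If $p$ is over $Z$, then $\partial$ preserves $\m\cdot\C\{\zeta\}$, so $n_p\ge1$.

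\begin{lemma}\label{l_curve}
Let $C$ be a null curve.

Then $K_\F\cdot C<0$, we have $\widetilde C\simeq\PP^1$, and the natural map $\Omega_{\widetilde C}^{\otimes m}\to L|_{\widetilde C}$ is regular and non-zero. If $H$ is big, then exactly one point of $\widetilde C$ lies over $Z$, and the leaf $C\setminus Z$ has at most one orbifold point.
\end{lemma}

\begin{proof}
By Lemma \ref{l_lc}(3), $C\not\subset\Supp\Delta$, so $K_\F\cdot C=-\Delta\cdot C<0$. Since $\partial(\zeta^{r_p})$ has order $r_p+n_p-1$, the map $\Omega_{\widetilde C}^{\otimes m}\to\OO_X(mK_\F)|_{\widetilde C}$ has order $md_p$ at $p$, where $d_p\coloneqq1+(n_p-1)/r_p\ge0$. Hence
\[
2g(\widetilde C)-2+\sum_pd_p=K_\F\cdot C<0,
\]
and the first assertions follow. We have $d_p\ge1$ over $Z$, and $d_p\ge\frac12$ at the orbifold points of the leaf. So it remains to show that $C$ meets $Z$ if $H$ is big. If it does not, then $C$ is a compact leaf of positive orbifold Euler characteristic, and so its orbifold fundamental group is finite. By Reeb stability, a neighbourhood of $C$ is covered by compact curves on which $H$ has degree zero. Thus $N=X$, a contradiction.
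\end{proof}

We can now settle the first case of the theorem.

\begin{proposition}\label{p_notbig}
If $H$ is not big, then it is semi-ample.
\end{proposition}

\begin{proof}
By Proposition \ref{p_null}, the closure of every leaf is a null curve. As the Chow variety has countably many components, $\F$ is algebraically integrable. Thus $\C(X)$ is the function field of a smooth projective curve $C_k$ over the field $k$ of first integrals, and $\deg L|_{C_k}=0$. By Lemma \ref{l_curve}, $C_k$ has genus zero, and $\Omega^{\otimes m}_{C_k}\to L|_{C_k}$ vanishes along an effective divisor of degree $2m$. By \eqref{e_lc}, its multiplicities are at most $m$. Over a finite extension $k'$ of $k$, the curve becomes $\PP^1$ with a coordinate $z$, and the divisor becomes $\sum_{i=1}^{2m}[a_i]$ with $a_i\in k'$.

Let $X'$ be the normalisation of $X$ in $k'(z)$, and let $L'$ be the pull-back of $L$. By taking norms, it suffices to show that $L'$ is globally generated. For every partition $\Pi$ of $\{1,\dots,2m\}$ into pairs $i<j$ with $a_i\ne a_j$, let
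\[
\omega_\Pi\coloneqq\prod_{(i,j)\in\Pi}d\log\frac{z-a_i}{z-a_j}.
\]
This rational section of $L'$ has no zeros or poles on $\PP^1_{k'}$. A prime divisor of $X'$ which is not a point of $\PP^1_{k'}$ lies over an invariant prime divisor $E\subset X$. A generator of $T_\F$ at the generic point of $E$ is logarithmic along $E$, so its lift to $X'$ is logarithmic too, and $\omega_\Pi$ has no pole there. Thus $\omega_\Pi\in H^0(X',L')$.

Suppose that all the $\omega_\Pi$ vanish at $x\in X'$. Choose a normal projective model $Y$ of $k'$ such that the closure of $\PP^1_{k'}$ in $X'\times Y$ is flat over $Y$, and choose a fibre $C_y$ through $x$. This fibre is connected. As $L'$ is nef, it has degree zero on each component of $C_y$. Hence all the $\omega_\Pi$ vanish at every point of $C_y$.

Let $w$ be a divisorial valuation of $k'$ centred at $y$. No $a_i$ is repeated more than $m$ times, so there is a smallest $w$-adic ball which contains more than $m$ of the $a_i$. After an affine change of $z$, this ball is the valuation ring of $w$. Then at most $m$ of the $a_i$ reduce to any given point of the residual projective line. Number the $a_i$ so that equal reductions are consecutive, and let $\Pi$ pair $i$ with $i+m$. The two points of each pair then have distinct reductions.

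Let $v$ be the divisorial valuation of $k'(z)$ given by $v(\sum c_jz^j)=\min w(c_j)$. Then $v(\partial_zf/f)\ge0$ for all $f\neq 0$, with equality for $f=(z-a_i)/(z-a_{i+m})$. So $v_L(\omega_\Pi)\le v_L((d\log f)^m)$ for all $f$, and \eqref{e_lc} gives $v_L(\omega_\Pi)\le0$. But the centre of $v$ on $X'$ lies in $C_y$, where $\omega_\Pi$ vanishes. This is a contradiction.
\end{proof}

\section{Base point free theorem in any dimension}

In this section we treat the big case and complete the proof of Theorem \ref{t_main}. Until Theorem \ref{t_bpf}, we assume that $H$ is big and we fix a null curve $C$. Let $p\in\widetilde C$ be the point over $Z$, let $P\in Z$ be its image and let $\rho\colon V\to X$ be the chart at $P$. Let $\Gamma\subset V$ be a lift of the branch of $C$, with coordinate $\zeta$ on its normalisation.

\begin{lemma}\label{l_simple}
We have $n_p=1$.
\end{lemma}

\begin{proof}
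Suppose that $n_p\ge2$. Let $\mathcal C$ be $\widetilde C\simeq\PP^1$ with the orbifold structure given by the lifted branches, and let $\nu$ be its map to the charts. Then $K\coloneqq\nu^*\OO(K_\F)=\Omega_{\mathcal C}(n_pp)$ is an orbifold line bundle of negative degree. Let $I$ be the ideal of the reduced preimage of $C$ in the charts, let $k\ge0$, and let $\mathcal E\coloneqq\nu^*(I^k)/\text{torsion}$. Since $\partial I\subset I$, the foliation induces a meromorphic connection $\nabla\colon\mathcal E\to\mathcal E\otimes K$. Let $R$ be the endomorphism of the fibre $\mathcal E|_p$ induced by $\nabla_\partial$.

We first show that $R$ is nilpotent. A power of $K$ is represented by a divisor supported at $p$, so $K$ has a connection whose only pole is a simple one at $p$. We obtain connections $\nabla\colon\mathcal E\otimes K^j\to\mathcal E\otimes K^{j+1}$ for all $j\in\mathbb Z$. As $n_p\ge2$, they all induce $R$ at $p$. If $s\in H^0(\mathcal E\otimes K^{-j})$ and $i\gg0$, then $\nabla^is\in H^0(\mathcal E\otimes K^{i-j})=0$, and so $R^is(p)=0$. As $s$ and $j$ vary, the vectors $s(p)$ span $\mathcal E|_p$, because $\deg K^{-1}>0$ and the local group at $p$ acts faithfully on $K|_p$. Thus $R$ is nilpotent, for every $k$.

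By Lemma \ref{l_lc}(2), $\partial$ has an eigenvalue $\mu\ne0$ on $\m/\m^2$. Lift an eigenvector successively to the generalised eigenspaces in $\OO_V/\m^j$. This gives $f\ne0$ in the domain $\widehat\OO\coloneqq\widehat\OO_{V,P}$ such that $(\partial-\mu)^if\to0$ as $i\to\infty$. Let $\mathfrak p\subset\widehat\OO$ be the ideal of $\Gamma$, and take $k$ to be the order of $f$ in $\widehat\OO_{\mathfrak p}$. Then $f$ has a non-zero image
\[
\bar f=\zeta^a(u+\cdots)\in\mathfrak p^k\widehat\OO_{\mathfrak p}/\mathfrak p^{k+1}\widehat\OO_{\mathfrak p}=\mathcal E\otimes\C(\!(\zeta)\!),\qquad0\ne u\in\mathcal E|_p.
\]
By the Artin--Rees lemma, $(\nabla_\partial-\mu)^i\bar f\to0$. But its leading term is $\zeta^a(R-\mu)^iu$, since $n_p\ge2$ and $R-\mu$ is invertible. This is a contradiction.
\end{proof}

\begin{lemma}\label{l_circle}
There is an embedding of the analytic germ $(V,P)$ in $(\C^q,0)$ such that the foliation is generated by
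\[
\xi=\sum w_ix_i\frac{\partial}{\partial x_i},\qquad w_i\in\mathbb Z,
\]
and such that $\xi$ has a positive eigenvalue on the normalisation of $\Gamma$.
\end{lemma}

\begin{proof}
Embed $V$ in an affine space, extend $\partial$, and let $\phi_t$ be its flow. For $t$ in any bounded subset of $\C$, the flow is defined near $P$. By Lemma \ref{l_simple}, we may assume that $\partial\zeta=\lambda\zeta$ with $\lambda\ne0$. By Lemma \ref{l_curve}, the orbifold fundamental group of $C\setminus\{P\}$ has some finite order $r$. Let $t_0\coloneqq2\pi\sqrt{-1}\,r/\lambda$. For $y\in\Gamma\setminus\{P\}$ near $P$, the loop $\{\phi_{\theta t_0}(y)\}_{0\le\theta\le1}$ has trivial holonomy. Hence every $x\in V$ near $y$ satisfies $\phi_t(x)=x$ for some $t$ near $t_0$.

Let $\Sigma$ be the analytic germ at $(P,t_0)$ of the closure of
\[
\{(x,t)\in V\times\C\mid x\ne P,\ \phi_t(x)=x\}.
\]
At a point of this set we have $\partial(x)\ne0$, as $Z$ is finite, and
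\[
0=\phi_t(x)-x=\int_0^t\partial(\phi_s(x))\,ds=\Big(\int_0^td_x\phi_s\,ds\Big)\partial(x).
\]
So $\det\int_0^td_x\phi_s\,ds$ vanishes on $\Sigma$. For $x=P$ this determinant is the product of the functions $\int_0^t\exp(\mu s)\,ds$, over the eigenvalues $\mu$ of the linear part of the vector field. Its zeros in $t$ are therefore isolated, and so $\Sigma\to(V,P)$ is finite.

By the first paragraph, some component of $\Sigma$ maps onto $(V,P)$, say with degree $d$. Let $\tau$ be the trace of the function $t$ under this map. It is holomorphic since $V$ is normal, and $\tau(P)=d\,t_0\ne0$. A sum of periods is a period, so $\phi_{\tau(x)}(x)=x$. The periods of a non-constant orbit are discrete, so $\partial\tau=0$. Therefore the flow of $\tau\partial$ has period one, and defines an action of $S^1$ on $(V,P)$. By averaging, $\m$ is generated by weight vectors $x_1,\dots,x_q$. We take $\xi\coloneqq\tau\partial/(2\pi\sqrt{-1})$, whose eigenvalue on the normalisation of $\Gamma$ is $dr$.
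\end{proof}

\begin{proposition}\label{p_trivial}
Let $N_P$ be the union of the null curves through $P$.

Then $N_P$ is compact and $L$ is trivial on an analytic neighbourhood of it.
\end{proposition}

\begin{proof}
Write $x=(x_+,x_0,x_-)$ according to the signs of the weights in Lemma \ref{l_circle}. After shrinking $V$ and rescaling, $V$ is closed in $\{\|x_+\|,\|x_0\|,\|x_-\|<2\}$, the only zero of $\xi$ in $V$ is $P$, and $L$ has a generator $e$ over $\rho(V)$. For $x\in V$ and $s\in\C^*$, the point $s\cdot x\coloneqq(s^{w_i}x_i)$ lies in $V$ as long as it lies in this product of balls. Let
\[
V^\pm\coloneqq V\cap\{x_\mp=0\},\qquad S^\pm\coloneqq V\cap\{\|x_\pm\|=1\},\qquad Q^\pm\coloneqq S^\pm\cap V^\pm.
\]
If $x\in V^+$, then $\lim_{s\to0}s\cdot x$ is a zero of $\xi$, so it is $P$. Thus $x_0=0$ on $V^+$ and $Q^+$ is compact. The same holds for $V^-$ and $Q^-$.

Consider an invariant branch through $P$, and let $\lambda$ be the eigenvalue of $\xi$ on its normalisation. Then $w_i=\lambda\ord x_i$ for each $x_i$ which is non-zero on the branch. So $\lambda$ is real and non-zero, and the branch lies in $V^+$ or $V^-$ according to its sign. A non-trivial element of $G$ multiplies these eigenvalues by a non-trivial root of unity, which must be $-1$. So it exchanges $V^+$ and $V^-$. Hence we may assume that $\rho$ is injective on $V^+$ and is an open embedding near $Q^+$, and likewise for $V^-$ and $Q^-$.

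\medskip

{\bf Step 1: the circles near $Q^+$ bound discs.}
For $x\in V\setminus V^-$ near $P$, let $\psi_+(x)$ be the point $s\cdot x\in S^+$ with $s>1$ real. Then $\psi_+$ is continuous, and $\psi_+(x)$ approaches $Q^+$ as $x\to P$. If $V'$ is a small connected neighbourhood of $P$, then $V'\setminus V^-$ is connected by normality. Its image under $\psi_+$ contains $Q^+$ and lies in an arbitrarily small neighbourhood of $Q^+$. Therefore $Q^+$ is connected.

We say that a point $y\in S^+$ near $Q^+$ is {\bf filled} if the circle $\rho(S^1\cdot y)$ bounds, on the side $|s|>1$, a closed disc $D_y$ in its leaf such that
\begin{itemize}
\item $D_y$ has at most one orbifold point, and
\item $e$ extends from the circle to a nowhere zero continuous section of $L|_{D_y}$.
\end{itemize}
By Reeb stability, applied to a slightly larger disc, this is an open condition and the discs $D_y$ vary continuously.

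A point $y\in Q^+$ is filled if and only if $\rho(y)\in N$. Indeed, if $y$ is filled, then $D_y$ and the disc $\rho(\{s\cdot y\mid|s|\le1\})$ form a compact curve on which $L$ has degree zero. Conversely, if $\rho(y)\in N$, then the latter disc lies in a null curve by Proposition \ref{p_null}, and the complementary disc has the required properties by Lemma \ref{l_curve}. So the filled points are open and closed in $Q^+$. There is one, as $\Gamma\subset V^+$. Hence every point of $S^+$ near $Q^+$ is filled.

\medskip

{\bf Step 2: no null curve has a branch in $V^-$.}
Otherwise Step 1 applies also to $-\xi$. Let $x\in V\setminus(V^+\cup V^-)$ be near $P$. Its orbit contains an annulus bounded by the circles through $\psi_+(x)$ and $\psi_-(x)$, and both of these points are filled. The annulus and the two discs form a sphere, which maps to a curve through $\rho(x)$ on which $L$ has degree zero. So $N$ has non-empty interior, which is impossible as $H$ is big.

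It follows that $G$ is trivial, so we may regard $V$ as an open subset of $X$. It also follows that
\[
N_P=\big(V^+\cap\{\|x_+\|\le1\}\big)\cup\bigcup_{y\in Q^+}D_y,
\]
which is compact.

\medskip

{\bf Step 3: a section along the discs.}
Let $y\in S^+$ be near $Q^+$. Close up $D_y$ to a Riemann sphere by attaching the cap $\{|s|\le1\}/\operatorname{Stab}(y)$ through the map $s\mapsto s\cdot y$. Extend $L$ over the cap as the trivial bundle, by means of $e$. The extension has degree zero because $y$ is filled. So it has a unique holomorphic section with value $1$ at $s=0$, and this section has no zeros. It consists of a section $\sigma_y$ of $L|_{D_y}$ and a function $u_y$ on $\{|s|\le1\}$ such that
\[
\sigma_y(s\cdot y)=u_y(s)\,e\quad\text{for }|s|=1,\qquad u_y(0)=1.
\]

We check that these vary holomorphically. Let $y\in Q^+$, and let $\widetilde U\to T$ be given by Reeb stability for a disc slightly larger than $D_y$. Near the boundary circle, $\widetilde U\to X$ is a finite unramified cover. There $\xi$ lifts to a vector field which is tangent to the fibres and periodic in imaginary time. Flowing out a local section of $\widetilde U\to T$ gives a collar $T\times\{1-\varepsilon<|s'|<1+\varepsilon\}$, where $s'$ is a positive rational power of $s$. Attach $T\times\{|s'|<1+\varepsilon\}$ to the family of discs along this collar. We obtain a proper submersion $\mathcal P\to T$ with fibres $\PP^1$. These fibres are finite covers of the spheres above, with $s'=0$ lying over $s=0$.

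The extension of $L$ to $\mathcal P$ has degree zero on the fibres, so it is a pull-back from $T$ by Grauert's theorem. Hence it has a holomorphic section which equals $1$ along $\{s'=0\}$. By uniqueness, on each fibre this is the pull-back of the section defined above. Thus the $\sigma_y$ form a holomorphic section of $L$ near each disc $D_y$ with $y\in Q^+$, and $u_y(s)$ is given locally by a holomorphic function on $T\times\{|s'|<1+\varepsilon\}$.

\medskip

{\bf Step 4: extension across $P$.}
For $x=s\cdot y\in V$, with $y\in S^+$ near $Q^+$ and $0<|s|\le1$, let $u(x)\coloneqq u_y(s)$. This is well defined by uniqueness, and holomorphic by Step 3. By Step 1, its domain contains $V'\setminus V^-$ for some neighbourhood $V'$ of $P$. Both $u$ and $1/u$ are bounded there, because $u_y(s)$ is continuous and nowhere zero for $|s|\le1$ and $y$ in a compact neighbourhood of $Q^+$. Since $V$ is normal, Riemann's extension theorem shows that $u$ extends to a unit on $V'$.

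The section $ue$ agrees with the $\sigma_y$ along the boundary circles. Together they give compatible germs of a nowhere zero section of $L$ at all points of the compact set $N_P$, and hence such a section on a neighbourhood of $N_P$.
\end{proof}

\begin{theorem}\label{t_bpf}
Let $\F$ be a rank one foliation on a normal projective variety $X$, with $K_\F$ $\Q$-Cartier. Let $A$ and $B$ be effective $\Q$-divisors, with $A$ ample, and assume that $(\F,\Delta\coloneqq A+B)$ is log canonical.

If $K_\F+\Delta$ is nef, then it is semi-ample.
\end{theorem}

\begin{proof}
By Proposition \ref{p_notbig}, we may assume that $H$ is big. By Proposition \ref{p_null} and Lemma \ref{l_curve}, $N\setminus Z$ is covered by the finitely many sets $N_P\subset N$ with $P\in Z$. These sets are pairwise disjoint, because distinct leaves are disjoint and each null curve contains only one point of $Z$. They are compact by Proposition \ref{p_trivial}. Since $N$ has no isolated points, it is their union.

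By Proposition \ref{p_trivial} again, $L$ is trivial on an analytic neighbourhood of $N$. By GAGA, it is trivial on every closed subscheme supported on $N$. Theorem \ref{t_birkar} now shows that $L$ is semi-ample.
\end{proof}

\begin{thebibliography}{McQ04}

\bibitem[ACSS]{ACSS}
F.~Ambro, P.~Cascini, V.~V. Shokurov and C.~Spicer, \emph{Positivity of the moduli part}, arXiv:2111.00423.

\bibitem[Bir17]{Bir17}
C.~Birkar, \emph{The augmented base locus of real divisors over arbitrary fields}, Math. Ann. \textbf{368} (2017), 905--921. Numbering as in arXiv:1312.0239.

\bibitem[BM16]{BM16}
F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Springer, 2016, 21--51.

\bibitem[CS20]{CS20}
P.~Cascini and C.~Spicer, \emph{On the MMP for rank one foliations on threefolds}, arXiv:2012.11433.

\bibitem[CS23]{CS23}
P.~Cascini and C.~Spicer, \emph{Foliation adjunction}, arXiv:2309.10697.

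\bibitem[CS25]{CS25}
P.~Cascini and C.~Spicer, \emph{On base point freeness for rank one foliations}, arXiv:2509.03109.

\bibitem[Ler95]{Ler95}
E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem[Li25]{Li25}
M.~Li, \emph{MMP for generalized foliated threefolds of rank one}, arXiv:2506.23708.

\bibitem[Li26]{Li26}
M.~Li, \emph{On the generalized foliated cone theorem of rank one}, arXiv:2611.32733.

\bibitem[McQ04]{McQ04}
M.~McQuillan, \emph{Semi-stable reduction of foliations}, IH\'ES preprint.

\bibitem[MM80]{MM80}
J.-F. Mattei and R.~Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 469--523.

\bibitem[MP13]{MP13}
M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem[MY82]{MY82}
J.~Mallet-Paret and J.~A. Yorke, \emph{Snakes: oriented families of periodic orbits, their sources, sinks, and continuation}, J. Differential Equations \textbf{43} (1982), 419--450.

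\bibitem[Per01]{Per01}
J.~V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001), 1385--1405.

\bibitem[PS09]{PS09}
Yu.~G. Prokhorov and V.~V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. \textbf{18} (2009), 151--199.

\bibitem[Sei66]{Sei66}
A.~Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\end{thebibliography}
\end{document}
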